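\documentclass[11pt]{article}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sD}{\mathsf{D}}

\title{A sparse reduction of the dynamic time warping distance\\
and its exact computation\\ in strongly subquadratic smoothed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Strong Exponential Time Hypothesis (SETH), computing the dynamic time warping (DTW) distance between two time series of length $n$ takes $n^{2-o(1)}$ time in the worst case.
We show that this barrier disappears when the increments of the series are slightly perturbed.
Take any two series with steps of length at most one, and add Gaussian noise of standard deviation $\sigma\le 1$ to every step.
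Their exact DTW distance can then be computed in expected time $\Ot(n^{3/2}/\sigma)$ under the absolute difference or any fixed polyhedral norm, and in expected time $\Ot(n^{11/6}/\sigma^{2/3})$ under the squared Euclidean distance in any fixed dimension.
Random walks are a special case.
The first bound comes from a deterministic algorithm whose running time is near-linear in $n+Z$, where, for real series, $Z$ counts how often a step of one series passes a value of the other.
This dependence on $Z$ is optimal up to subpolynomial factors under SETH.
For arbitrary inputs under a polyhedral norm, we also improve the $O(n^2/\log\log n)$ bound of Gold and Sharir to $O(n^2(\log\log n)^7/\log n)$.\\

\noindent\textbf{keywords:} string algorithms; dynamic time warping distance; sparse dynamic programming; smoothed analysis.
\end{abstract}

\section{Introduction}\label{sec intro}

Two recordings of the same process rarely advance at the same speed.
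The \emph{dynamic time warping} (\emph{DTW}) distance compares such time series by allowing either one to pause while the other moves on, and charging for every pair of values that are brought together.
For series of length $n$, dynamic programming finds the cheapest such alignment in $O(n^2)$ time~\cite{SC}.

Little has been gained on this bound for exact computation.
For real values under the absolute difference, and more generally under polyhedral norms, the best bound known to us is $O(n^2/\log\log n)$, due to Gold and Sharir~\cite{GS}.
The Strong Exponential Time Hypothesis (SETH) excludes $O(n^{2-\epsilon})$ time~\cite{ABW,BK}, even for the absolute difference on the values $\{0,1,2,4,8\}$~\cite{BK}.

Strongly subquadratic exact algorithms are known for binary series~\cite{ABW,Kus2}, for series consisting of few runs of equal values~\cite{FJRW,BGMW}, and for series whose distance is small compared with the least nonzero dissimilarity~\cite{Kus1,BGK}.
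Boneh, Golan, and Kociumaka~\cite{BGK} recently showed that Kuszmaul's bound for the last case is conditionally optimal.
All of these algorithms profit from values that are exactly equal, and none is faster than quadratic on two Gaussian random walks.
Geometric assumptions on curves~\cite{AFPY} and the smoothed analysis of edit distance~\cite{AK} have led to fast algorithms, but these only approximate the distance.

\subsection{Carrying LCS techniques over to DTW}

Sakai and Inenaga~\cite{SI} sought to make the methods developed for the longest common subsequence (LCS) available for DTW.
For integer dissimilarities bounded by $c$, they expressed DTW through the longest increasing subsequence (LIS) of $O(cn^2)$ integers.
This lets one answer many related DTW queries together.
It cannot speed up a single distance computation, because the reduced instance is as large as the dynamic programming table.

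For LCS, the reduction to LIS is valuable precisely because it is \emph{sparse}.
Only pairs of equal symbols enter the reduced instance, and the algorithm of Hunt and Szymanski~\cite{HS} runs in time near-linear in the input length and the number of these pairs.
For DTW it is not evident what should replace these pairs.
Every aligned pair has its own cost, and real-valued series need not share any value.

\subsection{Our contribution}

We give a sparse reduction for DTW.
For real series $A=(a_i)$ and $B=(b_j)$ with dissimilarity $|a_i-b_j|$, the role of matching pairs is played by \emph{crossings}: pairs of adjacent table cells of which exactly one satisfies $a_i\ge b_j$.
If there are $Z$ crossings, we compute the DTW distance exactly in $O((n+Z)\log^4 n)$ time.
The general statement, Theorem~\ref{theo sparse}, covers every dissimilarity that is piecewise the sum of a row term and a column term.

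Our main application is to smoothed analysis, in the sense of Spielman and Teng~\cite{ST}.
An adversary chooses two series with steps of length at most one; after scaling, these include the hard instances of~\cite{BK}.
Each step is then perturbed by Gaussian noise of standard deviation $\sigma$.
We obtain the following running times in every fixed dimension, where $\Ot$ hides factors polylogarithmic in $n$.

\begin{center}
\begin{tabular}{llll}
input & dissimilarity & time & \\ \hline
smoothed & polyhedral norm & $\Ot(n^{3/2}/\sigma)$ expected & Theorem~\ref{theo poly}\\
smoothed & squared Euclidean & $\Ot(n^{11/6}/\sigma^{2/3})$ expected & Theorem~\ref{theo sq}\\
arbitrary & polyhedral norm & $O(n^2(\log\log n)^7/\log n)$ & Theorem~\ref{theo worst}
\end{tabular}
\end{center}

\noindent
The algorithms are deterministic, do not know $\sigma$, and are exact on every input.
To our knowledge, the first two are the first exact DTW algorithms proved to be strongly subquadratic on random walks.

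The reduction rests on a structural fact.
Away from crossings, an optimal alignment can be taken to advance both series together, except for a single pause at an extremal value.
Related normal forms for constant blocks underlie the run-length algorithms~\cite{FJRW,BGMW}, and the evaluation of our reduced instance is in the tradition of sparse dynamic programming~\cite{HS,EGGI}.
The squared distance is not piecewise separable, but we prove that the noise enforces the same normal form in most blocks of polynomial size.
The worst-case bound combines the tabulation idea of Masek and Paterson~\cite{MP} with the decision trees of Kane, Lovett, and Moran~\cite{KLM}.

\section{Preliminaries}\label{sec pre}

Let $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_n)$ be time series, and let $N=m+n$.
A \emph{cell} $u=(i_u,j_u)$ has a \emph{row} $1\le i_u\le m$, a \emph{column} $1\le j_u\le n$, and a \emph{diagonal} $\kappa_u=j_u-i_u$.
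The cell $(i,j)$ carries the dissimilarity $d(i,j)\ge0$ of $a_i$ and $b_j$.

A \emph{path} moves through cells by steps $\sH=(0,1)$, $\sV=(1,0)$, and $\sD=(1,1)$, and we describe it by its word of steps.
Its \emph{inner} cells are all but the first and the last.
Its \emph{cost} is the sum of $d$ over all its cells except the first.
Let $w(u,v)$ be the least cost of a path from $u$ to $v$, or $\infty$ if there is none, and put
\[
F(v)=d(1,1)+w((1,1),v).
\]
The \emph{DTW distance} of $A$ and $B$ is $F(m,n)$.

A \emph{dyadic interval} is a set of integers $\{p2^h,\dots,(p+1)2^h-1\}$.
Within a range of $O(N)$ integers we use only those of length $O(N)$.
Each integer then lies in $O(\log N)$ of them, and each interval has a canonical partition into $O(\log N)$ of them.
A \emph{polyhedral norm} on $\R^\nu$ has the form $\max_{1\le c\le K}\langle\omega_c,x\rangle$ for fixed distinct vectors $\omega_c$.
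Examples are the absolute value and the $\ell_1$ and $\ell_\infty$ norms.
We reserve $\|\cdot\|$ for the Euclidean norm, and treat $\nu$ and $K$ as constants.
The model of computation is the real RAM with $O(\log N)$-bit integer registers.

We will modify paths by the following three moves and by their mirror images, in which rows and columns are exchanged.
Each move preserves the two ends of the path.
\begin{itemize}
\item \emph{Cancellation} replaces a factor $\sH\sD^s\sV$ that starts at $(i,j)$ by $\sD^{s+1}$.
It deletes the cell $(i,j+1)$ and moves the other $s$ inner cells of the factor one column to the left.
Row $i$ and column $j+s+1$ are each visited once less, and all other visit counts stay the same.
\item \emph{Expansion} replaces the same factor, for $s\ge1$, by $\sH^2\sD^{s-1}\sV^2$.
Each new cell is the right neighbor of an inner cell of the factor.
Row $i$ and column $j+s+1$ are each visited once more, and all other visit counts stay the same.
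\item \emph{Transfer} applies to a path without $\sV$ steps.
It removes an $\sH$ step from a row $r$ and inserts it in another row $r'$ of the path.
The number of $\sD$ steps in a prefix of given length changes by at most one, so each inner cell keeps its column and moves by at most one row.
One visit to row $r$ is replaced by a visit to row $r'$.
\end{itemize}
Note that a path containing both $\sH$ and $\sV$ has a factor $\sH\sD^s\sV$ or $\sV\sD^s\sH$ with $s\ge0$.

\section{Reduction}\label{sec reduction}

\begin{definition}\label{def sep}
A dissimilarity is \emph{piecewise separable} if every cell has a color in $\{1,\dots,K\}$, computable in constant time, and there are given reals $\alpha^c_i$ and $\beta^c_j$ such that
\[
d(i,j)=\alpha^c_i+\beta^c_j\qquad\text{whenever $(i,j)$ has color $c$.}
\]
A \emph{crossing} is a pair of differently colored cells that share a side.
The number of crossings is denoted by $Z$.
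\end{definition}

For example, $|a_i-b_j|$ has two colors, according to whether $a_i\ge b_j$.
The sum $\alpha^c_i+\beta^c_j$ may be negative at a cell whose color is not $c$.

We first reduce the DTW distance problem to a shortest path problem on $O((N+Z)\log N)$ selected cells.
That graph may have far more edges than vertices, so we then search it by range queries, without listing its edges.

\subsection{Reduction of the DTW distance problem to a shortest path problem on anchors}

Call a cell \emph{critical} if it lies on the border of the table or one of its eight neighbors has a different color.
A critical cell off the border lies in a $2\times2$ square that contains a crossing.
Hence there are $O(N+Z)$ critical cells, and they can be listed from the crossings.
By the \emph{first minimizer} of a sequence on an interval we mean the least index at which it attains its minimum there.

\begin{lemma}\label{lem form}
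Let two critical cells be joined by a path.
Then they are joined by a cheapest path $P$ with the following property.
If $u$ and $v$ are successive critical cells on $P$, the subpath $Q$ from $u$ to $v$ is either a single step, or has a single color $c$ and one of the forms
\begin{itemize}
\item $\sD^*\sH^*\sD^*$, with every $\sH$ step in the row that is the first minimizer of $\alpha^c$ on $[i_u,i_v]$;
\item $\sD^*\sV^*\sD^*$, with every $\sV$ step in the column that is the first minimizer of $\beta^c$ on $[j_u,j_v]$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the cheapest paths, take those with the fewest cells.
Among these, let $P$ minimize the sum of $i+j$ over its cells $(i,j)$.
Suppose that $Q$ is not a single step.
Its inner cells are not critical, so they and all their neighbors, including $u$ and $v$, have one color $c$.
A move applied to $Q$ therefore yields another path of color $c$.
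The change in cost can thus be read off from the visit counts of the rows and columns.

Suppose that $Q$ has a factor $\sH\sD^s\sV$ starting at $(i,j)$, and let $\delta=\alpha^c_i+\beta^c_{j+s+1}$.
If $\delta\ge0$, cancellation lowers the cost by $\delta$ and removes a cell, contrary to the choice of $P$.
If $\delta<0$, then $s\ge1$, since for $s=0$ we have $\delta=d(i,j+1)\ge0$.
Expansion then changes the cost by $\delta<0$, which is again a contradiction.
Factors $\sV\sD^s\sH$ are excluded in the same way.

By symmetry we may now assume that $Q$ has no $\sV$ step.
Let $r'$ be the first minimizer of $\alpha^c$ on $[i_u,i_v]$, and suppose that $Q$ has an $\sH$ step in a row $r\ne r'$.
Transferring it to $r'$ changes the cost by $\alpha^c_{r'}-\alpha^c_r\le0$ and preserves the number of cells.
If the cost is unchanged, then $r'<r$ and the sum of $i+j$ decreases.
In either case the choice of $P$ is contradicted.
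\end{proof}

The row of the pause depends on both $u$ and $v$.
We can nevertheless prepare a short list of candidates for each of them separately.

\begin{definition}\label{def anchor}
Let $u$ be a critical cell of color $c$.
For each dyadic interval $I\ni i_u$, take the first minimizers of $\alpha^c$ on $I\cap[i_u,m]$ and on $I\cap[1,i_u]$, and mark the cells of diagonal $\kappa_u$ in these two rows, if they exist.
Do the same with columns and $\beta^c$.
The critical cells and all marked cells are the \emph{anchors}.

A \emph{link} is a path between distinct anchors that is either a single step, or has a single color and one of the forms $\sH^*\sD^*$, $\sD^*\sH^*$, $\sV^*\sD^*$, and $\sD^*\sV^*$.
\end{definition}

\begin{theorem}\label{theo anchor}
There are $O((N+Z)\log N)$ anchors.
For any critical cells $u$ and $v$, the value $w(u,v)$ is the least cost of a concatenation of links from $u$ to $v$.
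\end{theorem}

\begin{proof}
The count is immediate, and every concatenation of links is a path.
It remains to split each subpath $Q$ of Lemma~\ref{lem form} into links.
By symmetry let $Q$ have the form $\sD^*\sH^*\sD^*$ and lead from row $i$ to row $i'$.
If it has no $\sH$ step or $i=i'$, it is a link.

Otherwise, let $I\ni i$ and $I'\ni i'$ be the two halves of the smallest dyadic interval containing $i$ and $i'$.
Then $[i,i']$ is the union of $I\cap[i,m]$ and $I'\cap[1,i']$.
The row of the $\sH$ steps is therefore the first minimizer on one of these two parts.
In the first case the horizontal run starts at a cell marked by the first cell of $Q$.
In the second it ends at a cell marked by the last cell of $Q$.
Cutting $Q$ there gives at most two links.
\end{proof}

\subsection{Reduction of the shortest path problem to range searching}

\begin{lemma}\label{lem ds}
Consider triples $(X,y,f)$, where $X$ is an interval and $y$ an element of a range of $O(N)$ integers, and $f\colon\R\to\R$ is affine.
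A sequence of $N^{O(1)}$ operations of the following two kinds can be performed in $O(\log^3N)$ amortized time each:
insert a triple; or, given $x$, $Y$, and $z$, return the minimum of $f(z)$ over the inserted triples with $x\in X$ and $y$ in the interval $Y$.
\end{lemma}

\begin{proof}
Keep a bucket for each pair $(I,J)$ of dyadic intervals, storing the nonempty buckets in a search tree.
Insert $f$ into the buckets with $I$ in the canonical partition of $X$ and $J\ni y$.
A query inspects the buckets with $I\ni x$ and $J$ in the canonical partition of $Y$.
It meets $f$ exactly when $x\in X$ and $y\in Y$.
Each operation touches $O(\log^2N)$ buckets.
A bucket keeps the lower envelope of its lines in a balanced tree ordered by slope.
This supports insertion and evaluation in $O(\log N)$ amortized time, since a line leaves the envelope at most once.
\end{proof}

\begin{theorem}\label{theo sparse}
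Given a piecewise separable dissimilarity and the list of its $Z$ crossings, the DTW distance can be computed in $O((N+Z)\log^4N)$ time.
\end{theorem}

\begin{proof}
List the anchors, using range minimum queries on each $\alpha^c$ and $\beta^c$.
For an anchor $u$, let $h^+_u$ and $h^-_u$ be the numbers of $\sH$ steps that can be taken forward and backward from $u$ without leaving its color.
Define $e^+_u$ and $e^-_u$ likewise for $\sD$ steps.
Both ends of a maximal one-colored run in a row, column, or diagonal are critical.
These numbers, and their analogues for $\sV$, are thus found by binary search in sorted lists of run ends.

By Theorem~\ref{theo anchor}, it suffices to compute for each anchor $v$ the value $G(v)$, defined as $d(1,1)$ plus the least cost of a concatenation of links from $(1,1)$ to $v$.
We process the anchors by increasing column, and by increasing row within a column.
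Every link goes forward in this order.
At most three single steps enter $v$, and we examine them directly.
The other links are treated separately for each color $c$.
Put
\[
\Phi(u)=\sum_{i\le i_u}\alpha^c_i+\sum_{j\le j_u}\beta^c_j ,
\]
which is available from prefix sums, and let $u\neq v$ be anchors of color $c$.

A link $\sH^*\sD^*$ from $u$ to $v$ has $\kappa_v-\kappa_u$ horizontal steps and $i_v-i_u$ diagonal steps.
It exists exactly when
\[
\kappa_v\in[\kappa_u,\kappa_u+h^+_u]\quad\text{and}\quad i_u\in[i_v-e^-_v,i_v],
\]
and its cost is $\Phi(v)-\Phi(u)+\alpha^c_{i_u}(\kappa_v-\kappa_u)$.
Once a finite $G(u)$ is known, we insert the triple
\[
\bigl([\kappa_u,\kappa_u+h^+_u],\ i_u,\ z\mapsto G(u)-\Phi(u)+\alpha^c_{i_u}(z-\kappa_u)\bigr)
\]
into a structure of Lemma~\ref{lem ds}.
The best such link into $v$ is obtained by querying $x=z=\kappa_v$ and $Y=[i_v-e^-_v,i_v]$, and adding $\Phi(v)$.

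A link $\sD^*\sH^*$ from $u$ to $v$ exists exactly when
\[
i_v\in[i_u,i_u+e^+_u]\quad\text{and}\quad \kappa_u\in[\kappa_v-h^-_v,\kappa_v],
\]
and its cost is $\Phi(v)-\Phi(u)+\alpha^c_{i_v}(\kappa_v-\kappa_u)$.
In a second structure we insert
\[
\bigl([i_u,i_u+e^+_u],\ \kappa_u,\ z\mapsto G(u)-\Phi(u)-\kappa_uz\bigr).
\]
We query it with $x=i_v$, $Y=[\kappa_v-h^-_v,\kappa_v]$, and $z=\alpha^c_{i_v}$, and add $\Phi(v)+\alpha^c_{i_v}\kappa_v$.

The two forms with $\sV$ steps are symmetric.
Each anchor thus causes a constant number of operations of Lemma~\ref{lem ds}, which dominate the running time.
\end{proof}

Remark: An optimal alignment is recovered by recording the minimizing links.
Since all border cells are critical, the bound also holds when a path may start and end in prescribed sets of border cells.
This covers the search for the contiguous subsequence of $B$ closest to $A$.
It also covers the periodic DTW distance problem of~\cite{SI}: start in the first column, end in the last, and add the steps from $(m,j)$ to $(1,j+1)$, which respect our processing order.

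\section{Applications}\label{sec app}

\subsection{Time series with few crossings}\label{sec few}

Let $A$ and $B$ be real, and let $d(i,j)=|a_i-b_j|$.
The cells $(i,j)$ and $(i+1,j)$ form a crossing exactly when $\min(a_i,a_{i+1})<b_j\le\max(a_i,a_{i+1})$, and a similar condition holds within rows.
After sorting both series, we can thus list the crossings in $O(N\log N+Z)$ time.
If $A$ splits into $k$ monotone pieces and $B$ into $\ell$, then each column contains $O(k)$ crossings and each row $O(\ell)$.

The discrete metric on an ordered alphabet is also piecewise separable, with the colors ``equal'' and ``unequal''.
Each pair of equal symbols belongs to at most four crossings, and these pairs can be listed by sorting.
Theorem~\ref{theo sparse} now gives the following.

\begin{corollary}\label{cor few}
Under the absolute difference, the DTW distance can be computed in $\Ot(N+Z)$ time.
This is $\Ot(kn+\ell m)$ for series with $k$ and $\ell$ monotone pieces.
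Under the discrete metric, it can be computed in $\Ot(N+r)$ time, where $r$ is the number of pairs with $a_i=b_j$.
\end{corollary}

The second bound matches, up to logarithmic factors, the bound of~\cite{FJRW} for $k$ and $\ell$ \emph{constant} pieces.
The third is the DTW counterpart of the Hunt--Szymanski bound.

To see that the first bound is tight, fix $1<\gamma\le2$ and take two series of length at most $s$ over $\{0,1,2,4,8\}$.
Their distance is at most $16s$.
Extend both to length $n=\lceil s^{2/\gamma}\rceil+1$ with copies of the value $16s+9$.
A cell that pairs an original value with a new one costs more than $16s$, so the distance is unchanged.
The new instance has $O(s^2+n)=O(n^\gamma)$ crossings.
Solving it in $O(n^{\gamma-\epsilon})$ time would therefore contradict the lower bound of~\cite{BK}.

\begin{theorem}\label{theo lower}
Let $1<\gamma\le2$ and $\epsilon>0$.
Under SETH, no $O(n^{\gamma-\epsilon})$-time algorithm computes the DTW distance under the absolute difference for all series of length $n$ with $O(n^\gamma)$ crossings.
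\end{theorem}

\subsection{Smoothed time series under a polyhedral norm}\label{sec poly}

From now on both series have length $n$.

\begin{definition}\label{def smooth}
Let $0<\sigma\le1$, and let $(\bar a_i)$ and $(\bar b_j)$ be arbitrary series in $\R^\nu$ whose steps have Euclidean length at most one.
The corresponding \emph{$\sigma$-smoothed} pair is
\[
a_i=\bar a_i+\sigma(\xi_1+\dots+\xi_i),\qquad b_j=\bar b_j+\sigma(\xi'_1+\dots+\xi'_j),
\]
where the $\xi_i$ and $\xi'_j$ are independent standard Gaussian vectors.
\end{definition}

First let $\nu=1$.
If $(i,j)$ and $(i+1,j)$ form a crossing, then $|a_i-b_j|\le|a_{i+1}-a_i|$.
The difference $a_i-b_j$ is Gaussian with variance $\sigma^2(i+j)$.
The step $a_{i+1}-a_i$ is independent of it and has expected absolute value at most $2$.
Hence this crossing occurs with probability at most $4/(\sigma\sqrt{2\pi(i+j)})$.
The same holds for $(i,j)$ and $(i,j+1)$.
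Summing over all cells gives
\[
\mathbb{E}[Z]=O(n^{3/2}/\sigma).
\]

For a polyhedral norm in $\R^\nu$, put $\alpha^c_i=\langle\omega_c,a_i\rangle$ and $\beta^c_j=-\langle\omega_c,b_j\rangle$.
Color $(i,j)$ by the least $c$ that maximizes $\alpha^c_i+\beta^c_j$.
The color is determined by which of the inequalities $\langle\omega_c-\omega_{c'},a_i-b_j\rangle\ge0$ hold.
Every crossing is therefore a crossing of the two real series obtained by projecting $A$ and $B$ onto the unit vector in the direction of some $\omega_c-\omega_{c'}$.
There are $O(1)$ projections, and each is a $\sigma$-smoothed pair.
We list their crossings as in Section~\ref{sec few}, keep those at which the color changes, and apply Theorem~\ref{theo sparse}.

\begin{theorem}\label{theo poly}
Under any fixed polyhedral norm, the DTW distance of a $\sigma$-smoothed pair can be computed exactly in $O(\sigma^{-1}n^{3/2}\log^4n)$ expected time.
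\end{theorem}

\subsection{Smoothed time series under the squared Euclidean distance}\label{sec sq}

Now let $d(i,j)=\|a_i-b_j\|^2$.
A \emph{block} of side $t$ is a square $[i_0,i_0+t]\times[j_0,j_0+t]$ of cells, so adjacent blocks share a border.
Its \emph{inputs} are the cells in its first row and first column, and its \emph{outputs} are those in its last row and last column.
We order the inputs by their diagonals, and likewise the outputs.
Along either order, rows are nonincreasing and columns are nondecreasing.
To \emph{process} a block is to compute $F$ at its outputs from $F$ at its inputs.

A \emph{batch} is a list of $O(t)$ input--output pairs that is nondecreasing in both coordinates.
The next lemma is the standard monotone matrix search~\cite{SMAWK}, and holds for any dissimilarity.

\begin{lemma}\label{lem block}
A block of side $t\ge2$ can be processed by evaluating $w$ on $O(\log t)$ successive batches, with $O(t\log t)$ additional time.
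\end{lemma}

\begin{proof}
For an output $v$, the value $F(v)$ is the minimum of $F(u)+w(u,v)$ over the inputs $u$.
Let $\mu(v)$ be the first input attaining it.
Suppose that $v<v'$ but $u=\mu(v)>u'=\mu(v')$.
The graph of steps is planar, so cheapest paths from $u$ to $v$ and from $u'$ to $v'$ share a cell.
Exchanging their tails gives
\[
w(u',v)+w(u,v')\le w(u,v)+w(u',v').
\]
Since $u'$ is optimal for $v'$, it is then also optimal for $v$, a contradiction.
Hence $\mu$ is nondecreasing.
Find $\mu$ at the middle output and recurse on both sides, restricting the inputs accordingly.
The pairs examined at one depth of this recursion form a batch.
\end{proof}

Let $\Delta$ be the largest step length in $A$ and $B$.
In a block, put $g=a_{i_0}-b_{j_0}$, $p_i=a_i-a_{i_0}$, and $q_j=b_j-b_{j_0}$.
Then
\[
d(i,j)=\|g\|^2+x_i+y_j+\|p_i-q_j\|^2,
\qquad x_i=2\langle g,p_i\rangle,\quad y_j=-2\langle g,q_j\rangle .
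\]
Only the last term is not separable.
Since $\|p_i-q_j\|\le2t\Delta$, it changes by at most $4t\Delta^2$ between cells that share a side.

\begin{definition}\label{def good}
A real sequence $(z_i)$ is \emph{$\eta$-separated} if, for every $i$ and on each side of $i$, the nearest index $l$ with $z_l\le z_i$ satisfies $z_l<z_i-\eta$ whenever it exists.
A block is \emph{good} if $\|g\|>5t\Delta$ and both $(x_i)$ and $(y_j)$ are $4t^2\Delta^2$-separated within the block.
\end{definition}

Goodness can be tested in $O(t)$ time with a stack.
In any interval of an $\eta$-separated sequence, the minimum is more than $\eta$ below every other entry.
To see this, apply the definition to that entry on the side of the minimum.

\begin{lemma}\label{lem goodform}
A cheapest path between two cells $u$ and $v$ of a good block has the form $\sD^*\sH^*\sD^*$ or $\sD^*\sV^*\sD^*$.
Its $\sH$ steps lie in the row minimizing $x$ on $[i_u,i_v]$, and its $\sV$ steps lie in the column minimizing $y$ on $[j_u,j_v]$.
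\end{lemma}

\begin{proof}
We have $|x_i|,|y_j|\le2\|g\|t\Delta$.
A cancellation deletes one cell and moves at most $t$ others, so it lowers the cost by at least
\[
\|g\|^2-4\|g\|t\Delta-4t^2\Delta^2>0.
\]
Hence a cheapest path does not contain both $\sH$ and $\sV$.
Suppose that it has no $\sV$ step.
Transferring an $\sH$ step from any other row to the minimizing row lowers the separable part of the cost by more than $4t^2\Delta^2$.
It moves at most $t$ cells, so it raises the remaining part by at most $4t^2\Delta^2$.
Thus no such transfer is available.
The other case is symmetric.
\end{proof}

The diagonal runs of these paths contribute sums of inner products, which prefix sums do not provide.
The monotonicity of a batch lets us compute them together.

\begin{lemma}\label{lem goodtime}
A good block of side $t$ can be processed in $\Ot(t)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem block} it suffices to evaluate one batch in $\Ot(t)$ time.
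Discard the pairs joined by no path, and consider the pairs $(u,v)$ with $\kappa_v\ge\kappa_u$.
The remaining pairs are treated symmetrically, using columns.

Let $r$ minimize $x$ on $[i_u,i_v]$; a range minimum query finds it.
Along the batch both ends of this interval are nonincreasing, and hence so is $r$.
Indeed, if $r$ increased, the old and the new minimizer would both lie in both intervals, contradicting uniqueness.
Define
\[
C(r,\kappa)=\sum_{i=i_0}^{r}\langle a_i,b_{i+\kappa}\rangle ,
\]
where $b_j$ is taken to be zero outside the columns of the block.
Write $d(i,j)=\|a_i\|^2+\|b_j\|^2-2\langle a_i,b_j\rangle$.
By Lemma~\ref{lem goodform}, prefix sums give all of $w(u,v)$ except for the inner products on its two diagonal runs.
These add up to
\[
C(r,\kappa_u)-C(i_u,\kappa_u)+C(i_v,\kappa_v)-C(r,\kappa_v).
\]
We therefore need $C$ on four lists of $O(t)$ arguments, each monotone in both coordinates.

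Take one such list.
Partition each prefix $[i_0,r]$ according to the binary expansion of its length, longest piece first.
It has at most one piece of each length $2^h$.
For fixed $h$, the arguments that use a given piece $I$ form a contiguous part of the list, and different pieces have disjoint parts.
Let $L_I$ be the number of diagonals in the range spanned by the part of $I$.
By monotonicity, $\sum_I L_I=O(t)$.
The sums $\sum_{i\in I}\langle a_i,b_{i+\kappa}\rangle$ for this whole range are obtained from $\nu$ fast polynomial multiplications, in $\Ot(|I|+L_I)$ time.
This is $\Ot(t)$ for each of the $O(\log t)$ values of $h$.
\end{proof}

Choose $R=O(\sqrt{\log n})$ so that the event $\mathcal{E}$, that all $2n$ noise vectors have length at most $R$, fails with probability at most $n^{-2}$.
On $\mathcal{E}$ we have $\Delta\le1+R$.

\begin{lemma}\label{lem prob}
For a $\sigma$-smoothed pair and a fixed block, the probability that $\mathcal{E}$ holds and the block is not good is $\Ot\bigl(t^3/(\sigma^2\sqrt{i_0+j_0})\bigr)$.
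\end{lemma}

\begin{proof}
Condition on $g$, which is almost surely nonzero and is independent of the steps inside the block.
The sequence $z_i=x_i/(2\|g\|)$ then has independent Gaussian increments of variance $\sigma^2$, whether it is read forward or backward.
Put $\eta=2t^2(1+R)^2/\|g\|$.
Fix an index $i$ and a direction.
On $\mathcal{E}$, separation can fail there only if the first index $l$ with $z_l\le z_i$ satisfies $z_l\ge z_i-\eta$.

Reveal the increments one by one, starting from $i$, and suppose that no such index has occurred before $l$.
The event $z_l\le z_i$ then has the form $\zeta\le\theta$, where $\zeta$ is a fresh standard Gaussian variable and $\theta$ is already determined.
Failure together with $\mathcal{E}$ requires $\zeta\in[\theta-\eta/\sigma,\theta]\cap[-R,R]$.
By the standard bound on Mills' ratio, the Gaussian density at any point $s$ is at most $(1+|s|)\Pr[\zeta\le s]$.
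The conditional probability of this requirement is thus at most
\[
\frac{(1+R)\eta}{\sigma}\,\Pr[\zeta\le\theta].
\]
The events that $l$ is the first index with $z_l\le z_i$ are disjoint.
Summing over $l$ therefore bounds the failure probability for this $i$ and direction by $(1+R)\eta/\sigma$.

There are at most $8t$ choices of sequence, index, and direction.
Let $\Lambda=16t^3(1+R)^3/\sigma$.
On $\mathcal{E}$, the inequality $\|g\|>\Lambda$ implies $\|g\|>5t\Delta$.
The conditional probability of the event in the lemma is hence at most $\min(1,\Lambda/\|g\|)$.

Finally, the first coordinate $g_1$ of $g$ has density at most $1/\rho$, where $\rho=\sigma\sqrt{i_0+j_0}$.
Considering $|g_1|\le\Lambda$, $\Lambda<|g_1|\le\rho$, and $|g_1|>\rho$ separately gives
\[
\mathbb{E}\bigl[\min(1,\Lambda/|g_1|)\bigr]\le(3+2\ln(2n))\,\Lambda/\rho .\qedhere
\]
\end{proof}

The algorithm first computes $F$ on the first row and column.
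It then starts from a block with corner $(1,1)$ whose side is the least power of two that is at least $n$.
A block with $i_0\ge n$ or $j_0\ge n$ is ignored.
A block contained in the table is processed directly if its side is one, and by Lemma~\ref{lem goodtime} if it is good.
Every other block is split into four, which are visited in row-major order.
In this order, each input of a processed block lies in the first row or column of the table, or is an output of a block processed earlier.
The result is therefore always exact.

Up to polylogarithmic factors, the running time is $n$ plus the sum of the sides of all split blocks.
It never exceeds $\Ot(n^2)$, so the complement of $\mathcal{E}$ is negligible.
Let $T=\sigma^{2/3}n^{1/6}$.
Blocks that stick out of the table contribute $\Ot(n)$, and all blocks of side greater than $T$ contribute $O(n^2/T)$.
For a side $t\le T$, the sum of $1/\sqrt{i_0+j_0}$ over the blocks of that side is $O(n^{3/2}/t^2)$.
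By Lemma~\ref{lem prob}, those that are not good contribute $\Ot(n^{3/2}t^2/\sigma^2)$ in expectation.
The total is $\Ot(n^2/T+n^{3/2}T^2/\sigma^2)$, which gives the following.

\begin{theorem}\label{theo sq}
Under the squared Euclidean distance in any fixed dimension, the DTW distance of a $\sigma$-smoothed pair can be computed exactly in $\Ot(\sigma^{-2/3}n^{11/6})$ expected time.
\end{theorem}

\subsection{Arbitrary time series under a polyhedral norm}\label{sec worst}

Even when there are many crossings, the cost of a path is a linear form with small integer coefficients in the numbers $\alpha^c_i$ and $\beta^c_j$ of Section~\ref{sec poly}.
A block of side $t$ involves only $M=2K(t+1)$ of these numbers, which we collect in a vector $X$.
This allows us to use the following result.

\begin{lemma}[\cite{KLM}]\label{lem KLM}
Let $\mathcal{H}\subseteq\{-W,\dots,W\}^M$.
There is a ternary decision tree of depth $O(M\log(MW)\log|\mathcal{H}|)$ that, for every $X\in\R^M$, determines the signs of $\langle h,X\rangle$ for all $h\in\mathcal{H}$.
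Each node asks for the sign of $\langle h,X\rangle$ or $\langle h-h',X\rangle$ with $h,h'\in\mathcal{H}$.
\end{lemma}

We build one tree that serves all blocks of side $t$, by attaching trees of Lemma~\ref{lem KLM} in stages.
Stage $0$ determines the colors of all cells, from the signs of $O(t^2)$ forms.
After stage $s$, each leaf specifies, for every pair of cells, a cheapest path of at most $2^s$ steps between them, if one exists.
Stage $s+1$ compares, for every pair, the concatenations of two specified paths through all possible middle cells.
This requires the signs of $t^{O(1)}$ forms with coefficients of absolute value at most $2t$.
After $O(\log t)$ stages, the tree has depth $L=O(t\log^3t)$.
Each leaf holds a table of linear forms for all finite values $w(u,v)$ in the block.

The tree for a stage can be found by exhaustive search.
At each node, try all $t^{O(1)}$ queries and their three answers, up to the depth in Lemma~\ref{lem KLM}.
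Whether the answers so far determine all required signs is decided by linear programming, in $t^{O(1)}$ time.
The entire construction thus takes $t^{O(L)}=2^{O(t\log^4t)}$ time.
Let $t=\lfloor\epsilon\log n/(\log\log n)^4\rfloor$ for a sufficiently small constant $\epsilon>0$, with $n$ large enough that $t\ge2$.
Then the construction time and the number of stored forms are both $O(\sqrt n)$.

Tile the table with blocks of side $t$.
The $O(nt)$ leftover cells are handled afterward by ordinary dynamic programming.
Every stored form is the sum of a part in the $\alpha$'s and a part in the $\beta$'s.
Evaluate the first parts on each of the $O(n/t)$ groups of rows, and the second parts on each group of columns, in $O(n^{3/2})$ total time.
Any stored form can now be evaluated on any block with one addition.

We process the blocks in row-major order.
For each, we descend the tree in $O(L)$ time, and then apply Lemma~\ref{lem block} with constant time per value of $w$.
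This takes $O((n/t)^2\,t\log^3t)$ time in all.

\begin{theorem}\label{theo worst}
Under any fixed polyhedral norm, the DTW distance of two arbitrary series of length $n$ can be computed deterministically in $O(n^2(\log\log n)^7/\log n)$ time.
\end{theorem}

\section{Concluding remarks}\label{sec conc}

We have shown that DTW, like LCS, admits sparse dynamic programming, with crossings in place of matching pairs.
Exact DTW is consequently strongly subquadratic on series with randomly perturbed increments, and a blockwise version of the same normal form extends this conclusion to the squared Euclidean distance.

Several questions remain open.
Theorem~\ref{theo lower} concerns worst-case instances with a given number of crossings, so it does not show that the smoothed exponents $3/2$ and $11/6$ are optimal.
Can the distance between two random walks be computed in near-linear time?
Our analysis uses the fact that noise on the increments accumulates, and it does not cover independent noise on the values.
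It also does not cover the unsquared Euclidean distance in dimension two or more.
Finally, our reduction does not produce an LCS instance, and we leave unresolved the question, raised in~\cite{SI}, of whether DTW reduces to LCS on strings of comparable length.

\end{document}
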